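\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dense graphs and norm inflation]{Dense graphs and sharp norm inflation
for canonical defocusing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ, Colliander and Tao showed that the solution maps of defocusing cubic NLS,
defocusing real mKdV, and real KdV on the line are not uniformly continuous in
certain Sobolev spaces. These maps are now known to be continuous on $H^s$ for
$s>-1/2$, $s>-1/2$, and $s\ge-1$ respectively. We study what happens below these
thresholds.

For NLS with $s<-1/2$ and KdV with $s<-1$, the values of a Schwartz solution at
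finitely many given times can be prescribed independently, up to arbitrarily small
errors in $H^s$. In particular the flow map at any nonzero time has dense graph.

For defocusing real mKdV the optimality of the exponent $-1/2$ had remained open.
We prove norm inflation with infinite loss of regularity for all $s<-1/2$, at every
datum and every nonzero time. At $s=-1/2$ we prove a global a priori bound, so
this range is sharp.

Finally, we extend the failure of uniform continuity to every ball, every nonzero
time, and every exponent below $0$, $1/4$, and $-3/4$ respectively.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the low regularity behavior of three equations on the real
line: the defocusing cubic nonlinear Schr\"odinger equation (NLS), the defocusing
modified Korteweg--de Vries equation (mKdV), and the Korteweg--de Vries equation
(KdV). It continues the work of Christ, Colliander and Tao \cite{CCT}, who proved
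that their solution maps fail to be uniformly continuous in certain Sobolev spaces.
We take the equations one at a time, recalling what has been learned since, and
return to uniform continuity in the last subsection.

Each equation has a unique global solution for Schwartz data; see \cite{Kato} and
the references in \cite{HKV}. Unless we say otherwise, \emph{solution} means such a
solution, and $S(t)$ is the map $u(0)\mapsto u(t)$ on the Schwartz class. For mKdV
and KdV, all functions and Sobolev spaces are real.

\subsection{The defocusing nonlinear Schr\"odinger equation}

We write NLS as
\begin{equation}\label{nls}
iu_t+u_{xx}=|u|^2u,
\end{equation}
the complex conjugate of the form used in \cite{CCT}. Uniform continuity in $H^s$
fails for $s<0$ \cite[Theorem 2]{CCT}, as Kenig, Ponce and Vega \cite{KPV} had shown
in the focusing case. Continuity survives further down, by a theorem of
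Harrop-Griffiths, Killip and Vi\c san.

\begin{theorem}[\cite{HKV}]\label{hkv}
For $s>-1/2$, the maps $S(t)$ for \eqref{nls}, and for \eqref{mkdv} below, extend
continuously to $H^s$.
\end{theorem}

For $s\le-1/2$, NLS exhibits norm inflation \cite{CCT2,Kishimoto}, and does so near
every datum \cite{Oh}. For inflation with loss of regularity see \cite{CK} and the
appendices of \cite{Kishimoto,HKV}. These results say that a norm becomes large at
a short time chosen together with the data. Our first theorem prescribes both the
time and the state: below $H^{-1/2}$, the limit of the data places no restriction
on the limit of the solutions.

\begin{theorem}\label{main-nls}
Let $s<-1/2$. For every solution $w$ of \eqref{nls} and every $f\in H^s$ there are
solutions $u_n$ such that
\[
u_n(0)\to f\ \text{ in }H^s,\qquad
u_n(t)\to w(t)\ \text{ in }H^s\text{, locally uniformly for }t>0 .
\]
Consequently, for any $t_1<\dots<t_m$, the tuples $(u(t_1),\dots,u(t_m))$, with $u$
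a solution, are dense in $(H^s)^m$.
\end{theorem}

In particular the graph of $S(T)$ is dense in $H^s\times H^s$ for each $T\ne0$. This
contains norm inflation at every datum and every fixed nonzero time, with infinite
loss of regularity. By Theorem \ref{hkv} the statement is false for $s>-1/2$. We do
not decide the case $s=-1/2$.

The proof is in Sections \ref{scatter-sec} and \ref{nls-sec}. We use the modified
scattering solutions of Ozawa \cite{Ozawa} and \cite{CCT}. As in
\cite{CCT2,HKV}, we also use scaling and the fact that $\int u\,dx$ is not conserved.
A suitably rescaled solution resembles a Dirac mass at time zero and is invisible
afterwards. The new step is to superpose it on an arbitrary solution and to control
the result for arbitrary fixed times. The interaction is not small, but it amounts
to a constant phase, and so the operation can be iterated.

\subsection{The defocusing modified Korteweg--de Vries equation}

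For the equation
\begin{equation}\label{mkdv}
u_t+u_{xxx}=6u^2u_x,
\end{equation}
uniform continuity fails when $-1/4<s<1/4$ \cite[Theorem 4]{CCT}, and continuity
holds when $s>-1/2$. The norm inflation argument of \cite{HKV} covers complex mKdV,
and that paper has a weaker result for the focusing real equation. Neither applies to
\eqref{mkdv}. Whether $-1/2$ is the right threshold for \eqref{mkdv} is recorded as
open in \cite{Forlano,Ouyang}; see also the discussion of mKdV in \cite{Carles}. We
show that it is.

\begin{theorem}\label{main-mkdv}
Let $s<-1/2$, $f\in H^s$, and $T\neq0$. There are solutions $u_n$ of \eqref{mkdv} with
\[
u_n(0)\to f\ \text{ in }H^s,\qquad
\|u_n(T)\|_{H^\sigma}\to\infty\ \text{ for every }\sigma\in\R .
\]
\end{theorem}

In contrast with NLS, there is no inflation at the critical exponent. The a priori
bounds of \cite{KT,KVZ}, which require $s>-1/2$, extend to the endpoint for this
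equation.

\begin{theorem}\label{critical}
There is an absolute constant $C$ such that every solution of \eqref{mkdv} obeys
\[
\sup_{t\in\R}\|u(t)\|_{H^{-1/2}}\le Ce^{CM^2}M,\qquad M:=\|u(0)\|_{H^{-1/2}}.
\]
\end{theorem}

We make no claim about well-posedness in $H^{-1/2}$, or about density of the graph
for mKdV.

Both theorems are proved in Sections \ref{miura-sec}--\ref{critical-sec} by writing
$u=\omega_x+\kappa\sinh2\omega$. This classical substitution leads to the
Calogero--Degasperis--Fokas equation \cite{CD,Fokas}, which conserves
$\int(\cosh2\omega-1)\,dx$. That quantity is a multiple of the logarithm of the
transmission coefficient used in \cite{KT,KVZ}, and is related to the entropy of
Bessonov and Denisov \cite{BD}. Deriving local smoothing from such a law is an idea
of Kato \cite{Kato}, carried to negative regularity in \cite{BK,HKV}. What we
exploit is the exponential growth of the density. Since $\omega$ is one derivative
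smoother than $u$, the exponent $-1/2$ appears as the threshold in Trudinger's
inequality.

\subsection{The Korteweg--de Vries equation}

For the equation
\begin{equation}\label{kdv}
u_t+u_{xxx}=6uu_x,
\end{equation}
uniform continuity fails when $-1\le s<-3/4$ \cite[Theorem 7]{CCT}. Killip and
Vi\c san \cite{KV} proved that $S(t)$ extends continuously to $H^s$ for $s\ge-1$.
For $s<-1$, Molinet \cite{Molinet} showed that continuity fails. Recently Carles
\cite{Carles} proved norm inflation with loss of regularity in that range, for
data near zero and times tending to zero. We obtain the following.

\begin{theorem}\label{main-kdv}
Let $s<-1$ and $t_1<\dots<t_m$. The tuples $(u(t_1),\dots,u(t_m))$, with $u$ a
solution of \eqref{kdv}, are dense in $(H^s)^m$.
\end{theorem}

Thus for $T\ne0$ the closure of the graph of $S(T)$ is the graph of a continuous map
when $s\ge-1$, and is all of $H^s\times H^s$ when $s<-1$.

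The proof, in Section \ref{kdv-sec}, starts from Molinet's observation that the
square in the Miura transform turns a rapidly oscillating function into a
nonnegative low frequency term. We show that this term can be added to any solution
at one time without affecting the other times. The sign restriction is then removed
by starting from a deep, nearly stationary well.

\subsection{Uniform continuity}

The results above, combined with the examples of \cite{CCT}, remove the lower
restrictions on $s$ from Theorems 4 and 7 of that paper. They also localize all three
of its theorems on the line to arbitrary balls and fixed times.

\begin{theorem}\label{uniform}
Let $s<0$ for NLS, $s<1/4$ for mKdV, or $s<-3/4$ for KdV, and let $T\ne0$. There is
no ball in $H^s$ on whose Schwartz elements $S(T)$ is uniformly continuous in the
$H^s$ norm.
\end{theorem}

This is proved in Section \ref{uniform-sec}.

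\section{Notation and superposition}

We write $A\lesssim B$ for $A\le CB$, $\|\cdot\|_p$ for the norm in $L^p(\R)$,
$\hat g(\xi)=\int e^{-ix\xi}g\,dx$, and $\delta_y$ for the Dirac mass at $y$. The
equations are reversible, under $u\mapsto\bar u(-t,x)$ for NLS and
$u\mapsto u(-t,-x)$ for the others, so we may always assume $T>0$.

Let $s<-1/2$. Dominated convergence in Fourier space gives
\begin{equation}\label{dirac}
Ng(N\,\cdot)\to\Big(\int g\Big)\delta_0\quad\text{in }H^s\text{ as }N\to\infty,
\qquad g\in L^1 .
\end{equation}
It also shows that $y\mapsto\delta_y$ is continuous into $H^s$. Hence every
$g\in C_c(\R)$ is the limit in $H^s$ of its Riemann sums
$\sum_k hg(kh)\delta_{kh}$ as $h\to0$.

If $g$ is continuous with $\inf g>0$ and $F$ is bounded, then a bounded solution of
$d'+gd=F$ on $\R$ is necessarily
\begin{equation}\label{ode}
d(x)=\int_{-\infty}^x\exp\Big(-\int_y^xg\Big)F(y)\,dy .
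\end{equation}
In particular $d$ is rapidly decreasing if $F$ is.

\begin{lemma}\label{superpose}
Let $u_0,\dots,u_J$ solve one of the three equations, and let $u^R$ be the solution
with datum $\sum_ku_k(0,x-kR)$. For each fixed $T$,
\[
\Big\|u^R(T)-\sum_ku_k(T,\cdot-kR)\Big\|_{H^1}\to0\quad\text{as }R\to\infty.
\]
Moreover $\|\sum_kg_k(\cdot-kR)\|_{H^\sigma}^2\to\sum_k\|g_k\|_{H^\sigma}^2$ for any
$g_0,\dots,g_J\in H^\sigma$.
\end{lemma}

\begin{proof}
The classical conservation laws bound $u^R$ in $H^2\subset W^{1,\infty}$, uniformly
in $R$. The sum of translates obeys the same bound, and solves the equation up to an
error that tends to zero in $L^\infty([0,T];L^2)$. The difference $e$ therefore
satisfies $\frac d{dt}\|e\|_2^2\lesssim\|e\|_2^2+o(1)\|e\|_2$. Here, for mKdV and KdV,
the difference of the nonlinearities is $(ge)_x$ with $g_x$ bounded, and
$\int e(ge)_x=\frac12\int g_xe^2$. Gronwall's inequality and interpolation with $H^2$
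give the first claim. The second follows from the Riemann--Lebesgue lemma.
\end{proof}

\section{A modified scattering solution with nonzero mean}\label{scatter-sec}

Fix an even function $0\le W\in C_c^\infty(\R)$, supported in $1\le|\zeta|\le5$, with
$W(2)W(4)>0$. Let $\|h\|_{H^{5,5}}=\sum_{i+j\le5}\|\zeta^i\p^jh\|_2$. The following is
\cite[Lemma 3.4]{CCT}, after conjugation and a shift of time.

\begin{lemma}[\cite{CCT}; see also \cite{Ozawa}]\label{ozawa}
For all small $\eps>0$, equation \eqref{nls} has a solution for $t\ge1$, not
necessarily Schwartz, of the form
$U(t,x)=t^{-1/2}e^{ix^2/4t}h(t,x/t)$, where $h\in C([1,\infty);H^{5,5})$ and
\[
\big\|h(t)-\eps We^{-i\eps^2W^2\log t}\big\|_{H^{5,5}}\le C\eps t^{-1}(1+\log t)^C .
\]
The constant $C$ is independent of $\eps$.
\end{lemma}

In particular $\|h(t)\|_2+\|h(t)\|_\infty\le C_0\eps$, with $C_0$ independent of
$\eps$.

\begin{lemma}\label{mean}
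For each sufficiently small $\eps$ there is $\tau\ge1$ with
$c_0:=\int U(\tau,x)\,dx\neq0$.
\end{lemma}

\begin{proof}
Since $\frac d{dt}\int U=-i\int|U|^2U$, it suffices to find a time at which the last
integral is not zero. Let
$\Phi(t,x)=t^{-1/2}e^{ix^2/4t}(e^{-i\p^2/t}W)(x/t)$. This is the free Schr\"odinger
wave whose Fourier transform is a nonzero multiple of $e^{-it\xi^2}W(2\xi)$. Thus
$\int|\Phi|^2\Phi\,dx$ is a nonzero multiple of
\[
\iint W(2a)W(2b)W(2a+2b)e^{2itab}\,da\,db .
\]
This is entire in $t$ and positive at $t=0$, so it is nonzero at some $t_1\ge1$.

The profile satisfies $\p_t(e^{i\p^2/t}h)=-it^{-1}e^{i\p^2/t}(|h|^2h)$, whence
\[
\|e^{i\p^2/t_1}h(t_1)-e^{i\eps\p^2}h(1/\eps)\|_2\lesssim\eps^3\log(1/\eps).
\]
By Lemma \ref{ozawa}, $\eps^{-1}h(1/\eps)\to W$ in $L^2$ as $\eps\to0$. So
$\eps^{-1}U(t_1)\to\Phi(t_1)$ in $L^2$, and this family is bounded in $L^\infty$.
Therefore $\eps^{-3}\int|U|^2U(t_1)\to\int|\Phi|^2\Phi(t_1)\ne0$.
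\end{proof}

\section{Ill-posedness of NLS}\label{nls-sec}

Theorem \ref{main-nls} will follow by iterating the next result.

\begin{proposition}\label{kick-nls}
There are $c_0\in\C\setminus\{0\}$ and $\theta\in\R$ with the following property. For
every solution $w$ of \eqref{nls} there are solutions $u_N$ such that, in $H^s$ for
every $s<-1/2$,
\[
u_N(0)\to e^{i\theta}w(0)+c_0\delta_0,\qquad
u_N(t)\to w(t)\ \text{ locally uniformly for }t>0 .
\]
\end{proposition}

We use the solution $U$ above. The value of $\eps$ is chosen in Section
\ref{exact-sec}, independently of $w$. Fix $T\ge1$, put $t_N=\tau N^{-2}$, and work
on $t_N\le t\le T$, where $N^2t\ge1$. Implicit constants may depend on $\eps,w,T$ but
not on $N$. The symbol $\Lambda$ denotes a power of $\log N$, which may change from
line to line.

\subsection{The approximate solution}

Write $\zeta=x/(Nt)$ and
\[
U_N=NU(N^2t,Nx)=B+D,\qquad
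B:=\eps t^{-1/2}e^{ix^2/4t}W(\zeta)e^{-i\eps^2W(\zeta)^2\log(N^2t)} .
\]
Then $U_N$ solves \eqref{nls}, $B$ is supported in $Nt\le|x|\le5Nt$, and
\begin{equation}\label{BD}
\|U_N\|_\infty\le C_0\eps t^{-1/2},\quad \|B\|_\infty\lesssim t^{-1/2},\quad
\|B\|_2\lesssim N^{1/2},\quad \|D\|_2\lesssim\Lambda N^{-3/2}t^{-1}.
\end{equation}
Call a function \emph{acceptable} if its norm in $L^1([t_N,T];L^2)$ is
$O(\Lambda N^{-1/2})$. This holds whenever its $L^2$ norm at time $t$ is
$O\big(\Lambda(Nt)^{-1/2}+\Lambda(Nt)^{-3/2}\big)$.

Two terms in the interaction of $B$ with $w$ are not acceptable. The first is
$2|B|^2w$, which we absorb into a phase. Let
\[
G(\zeta)=2\eps^2\int_0^\zeta W(r)^2\,\frac{dr}r,\qquad z=e^{iG(\zeta)}w .
\]
The function $G$ is smooth and vanishes for $|\zeta|\le1$. Because $W$ is even, $G$
takes the same value $\theta$ for $\zeta\ge5$ and for $\zeta\le-5$. Since
$\p_t[G(\zeta)]=-2|B|^2$, we have
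\begin{equation}\label{z-eq}
iz_t+z_{xx}=|z|^2z+2|B|^2z+\cE_1,\qquad
\cE_1=e^{iG}\Big(\frac{2iG'w_x}{Nt}+\frac{(iG''-G'^2)w}{(Nt)^2}\Big).
\end{equation}
The error is supported in a set of measure $O(Nt)$, so it is acceptable.

The second term is $B^2\bar z$, which is nonresonant. Define
\[
Y=-2(t/x)^2B^2\bar z=:e^{ix^2/2t}b .
\]
Direct computation gives
\begin{equation}\label{Y-eq}
iY_t+Y_{xx}=B^2\bar z+\cE_2,\qquad
\cE_2=e^{ix^2/2t}\Big(\frac itb+ib_t+\frac{2ix}tb_x+b_{xx}\Big).
\end{equation}
Here $b$ is the product of $N^{-2}t^{-1}\bar w$ and a smooth function of
$(\zeta,\log N^2t)$. That function is bounded, is supported in $1\le|\zeta|\le5$, and has
derivatives of order at most two of size $O(\Lambda)$. Using $|x/t|\le5N$ and
$(Nt)^{-2}\le t^{-1}$, we find $|\cE_2|\lesssim\Lambda N^{-2}t^{-1}(t^{-1}+N)$ on a set
of measure $O(Nt)$. So $\cE_2$ is acceptable. Also
\begin{equation}\label{Y-bound}
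\|Y\|_\infty\lesssim1,\qquad\|Y\|_2\lesssim N^{-3/2}t^{-1/2}\le N^{-1/2}.
\end{equation}

\begin{lemma}\label{residual}
Let $A=U_N+z+Y$. Then $\cE:=iA_t+A_{xx}-|A|^2A$ is acceptable.
\end{lemma}

\begin{proof}
With $F(u)=|u|^2u$ we have
\[
F(U_N+z)=F(U_N)+F(z)+2|U_N|^2z+U_N^2\bar z+2U_N|z|^2+\bar U_Nz^2 .
\]
Hence \eqref{BD}--\eqref{Y-bound} give
\[
|\cE-\cE_1-\cE_2|\lesssim t^{-1}|Y|+t^{-1/2}|D|+|B||w|^2 .
\]
The first two terms have $L^2$ norm $O(\Lambda(Nt)^{-3/2})$. As $w$ is Schwartz and
$|x|\ge Nt$ on the support of $B$, the third has norm $O(N^{1/2}(1+Nt)^{-2})$, whose
time integral is $O(N^{-1/2})$.
\end{proof}

\subsection{The exact solution}\label{exact-sec}

Let $u$ be a solution whose value at time $t_N$ is a Schwartz function within
$N^{-1/2}$ of $A(t_N)$ in $L^2$. This choice does not involve $T$. Put $e=u-A$. We claim
that
\begin{equation}\label{e-small}
\sup_{t_N\le t\le T}\|e(t)\|_2\to0 .
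\end{equation}
On an interval $I$ of length at most one with left endpoint $t'$, let
$X=L^\infty_tL^2_x\cap L^4_tL^\infty_x$. Since
$|F(A+e)-F(A)|\lesssim|A|^2|e|+|e|^3$, the Strichartz inequality gives
\[
\|e\|_X\le K\Big(\|e(t')\|_2+\|\cE\|_{L^1L^2}
+\|A\|_{L^2(I;L^\infty)}^2\|e\|_X+\|e\|_X^3\Big)
\]
with an absolute constant $K$. Suppose that $\|A\|^2_{L^2(I;L^\infty)}\le1/(4K)$ and
that $\|e(t')\|_2+\|\cE\|_{L^1L^2}$ is below a small absolute constant. A continuity
argument then yields $\|e\|_X\le2K(\|e(t')\|_2+\|\cE\|_{L^1L^2})$.

By \eqref{BD} and \eqref{Y-bound},
$\int_{t_N}^T\|A\|_\infty^2\,dt\le4C_0^2\eps^2\log N+O(1)$. So $[t_N,T]$ splits into
$J\le16KC_0^2\eps^2\log N+O(1)$ such intervals. We now fix $\eps$ so small that Lemma
\ref{mean} applies and $16KC_0^2\eps^2\log(2K+1)\le1/4$. Induction over the intervals
gives
\[
\|e(t)\|_2\lesssim(2K+1)^J\Lambda N^{-1/2}\lesssim\Lambda N^{-1/4}.
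\]
For large $N$ this also maintains the required smallness at each step, and
\eqref{e-small} follows.

\begin{proof}[Proof of Proposition \ref{kick-nls}]
Set $u_N(t)=u(t+t_N)$. We may assume $-1\le s<-1/2$. By \eqref{Y-bound} and
\eqref{e-small}, it is enough to find the limits of $U_N+z$.

At time $t_N$ we have $U_N=NU(\tau,N\cdot)\to c_0\delta_0$ by \eqref{dirac}. Moreover
$z(t_N)\to e^{i\theta}w(0)$ in $L^2$, since $G=\theta$ for $|x|\ge5\tau/N$.

For $t$ in a compact subset of $(0,\infty)$, both $D$ and $z-w$ tend to zero in $L^2$,
the latter because $G=0$ for $|x|\le Nt$. Finally write $B=e^{ix^2/4t}\beta$. Then
\[
B=\p_x\Big(\frac{2t}{ix}B\Big)-e^{ix^2/4t}\p_x\Big(\frac{2t}{ix}\beta\Big),
\]
which shows $\|B\|_{H^{-1}}\lesssim N^{-1/2}$. Interpolating with \eqref{BD} gives
$\|B\|_{H^s}\lesssim N^{s+1/2}\to0$. The shift by $t_N$ is harmless because $w$ is
continuous in time.
\end{proof}

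\subsection{Proof of Theorem \ref{main-nls}}

Fix $w$, and let $\mathcal K$ be the set of $f\in H^s$ for which the first assertion of
the theorem holds. It contains $w(0)$, and it is closed by a diagonal argument.

By translation and phase invariance, Proposition \ref{kick-nls} holds with
$c_0\delta_0$ replaced by $c\delta_y$, for any $y\in\R$ and $|c|=|c_0|$. Apply it to each
member of a sequence witnessing $f\in\mathcal K$, and take a diagonal sequence. This
shows that $\mathcal K$ is invariant under $f\mapsto e^{i\theta}f+c\delta_y$.

Sums of $k\ge2$ complex numbers of modulus $|c_0|$ fill the disc of radius $k|c_0|$.
After $k$ steps we therefore obtain $e^{ik\theta}f+\gamma\delta_y\in\mathcal K$ whenever
$|\gamma|\le k|c_0|$. Let $k\to\infty$ along a sequence with $e^{ik\theta}\to1$. We
conclude that $\mathcal K$ is invariant under adding any multiple of any $\delta_y$.
Finite sums of these are dense, so $\mathcal K=H^s$.

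The second assertion follows by induction on $m$. Choose $w$ close to the desired
values at $t_2,\dots,t_m$, and apply the first assertion with $t_1$ as the origin of
time. \qed

\section{A Miura transform for mKdV}\label{miura-sec}

Let $v$ be a solution of \eqref{mkdv} and let $\kappa>0$.

\begin{lemma}\label{transform}
For each $t$ there is a unique bounded function $\omega$ with
\begin{equation}\label{omega}
\omega_x+\kappa\sinh2\omega=v .
\end{equation}
It is Schwartz, locally uniformly in $t$. With $\Sigma=\kappa\sinh2\omega$ and
$\Gamma=\kappa\cosh2\omega$,
\begin{equation}\label{omega-t}
\omega_t=-v_{xx}+2\Gamma v_x+(2v^2-4\kappa^2)(v-\Sigma)
=-\omega_{xxx}+2\omega_x^3+6\Sigma^2\omega_x .
\end{equation}
The density $m=\cosh2\omega-1$ obeys
\begin{equation}\label{m-law}
m_t+m_{xxx}=j_x,\qquad j=6(1+m)\omega_x^2+6\kappa^2m^2+2\kappa^2m^3\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
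The solution of \eqref{omega} on $[-n,\infty)$ that vanishes at $-n$ is bounded by
$\|v\|_\infty/2\kappa$. A subsequential limit as $n\to\infty$ gives existence. If
$\omega_1,\omega_2$ are bounded solutions for $v_1,v_2$, their difference solves
$d'+gd=v_1-v_2$ with $g\ge2\kappa$. So \eqref{ode} gives uniqueness and rapid decay,
and the derivatives decay by \eqref{omega}. Applied to difference quotients in time,
\eqref{ode} shows that $\omega_t$ exists and is the bounded solution of
$(\p_x+2\Gamma)\omega_t=v_t$.

Let $Q$ be the middle expression in \eqref{omega-t}. Using $\omega_x=v-\Sigma$,
$\Sigma_x=2\Gamma\omega_x$, $\Gamma_x=2\Sigma\omega_x$ and
$\Gamma^2-\Sigma^2=\kappa^2$, we compute
\[
(\p_x+2\Gamma)Q=-v_{xxx}+\big(4(v^2-\Sigma^2)+2v^2-4\kappa^2+4\Gamma^2\big)v_x
=-v_{xxx}+6v^2v_x .
\]
Hence $\omega_t=Q$. Differentiating \eqref{omega} twice gives
\[
\omega_{xxx}=v_{xx}-2\Gamma v_x-4\Sigma\omega_x^2+4\Gamma^2\omega_x,
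\]
and with $v=\omega_x+\Sigma$ this yields the second form in \eqref{omega-t}. That form
implies
\[
(\p_t+\p_x^3)e^{\pm2\omega}=\p_x(6e^{\pm2\omega}\omega_x^2)
\pm12e^{\pm2\omega}\Sigma^2\omega_x .
\]
Averaging over the sign and using $\Sigma^2=\kappa^2m(m+2)$ gives \eqref{m-law}.
\end{proof}

The mass density satisfies a law of the same shape:
\begin{equation}\label{mass-law}
(v^2)_t+(v^2)_{xxx}=(3v_x^2+3v^4)_x .
\end{equation}
We use both laws through Kato's weighted estimate \cite{Kato}. If $\rho,j\ge0$ are
Schwartz in $x$ and $\rho_t+\rho_{xxx}=j_x$, then for $b>0$ and
$0\le t_0\le t_1\le1$,
\begin{equation}\label{kato}
\int e^{bx}\rho(t_1)\,dx+\int_{t_0}^{t_1}\!\!\int e^{bx}j\,dx\,dt
\le C_b\int e^{bx}\rho(t_0)\,dx .
\end{equation}
To see this, let $\psi=e^{bx}/(1+\eta e^{bx})$ with $\eta>0$. Then $\psi'\ge0$ and
$|\psi'''|\le b^3\psi$, so
$\frac d{dt}\int\psi\rho+\int\psi'j\le b^3\int\psi\rho$. Integrate in time and let
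$\eta\to0$.

We also need the classical evolution of the reflection coefficient, at a single
imaginary frequency.

\begin{lemma}\label{reflection}
Suppose $v(0)$ has compact support, take $\kappa=1$, and put $z=\tanh\omega$. For
$0\le t\le1$ the limit $r(t)=\lim_{x\to+\infty}e^{2x}z(t,x)$ exists, and
\[
r(t)=e^{8t}r(0),\qquad|r(t)|\le\int e^{2x}|v(t,x)|\,dx .
\]
\end{lemma}

\begin{proof}
By \eqref{mass-law} and \eqref{kato}, $\int e^{bx}v^2$ is bounded on $[0,1]$ for every
$b>0$. Interpolating on unit intervals with the bounds on higher derivatives, we see
that $v,v_x,v_{xx}$ decay faster than any exponential as $x\to+\infty$, uniformly in
$t\in[0,1]$. Equation \eqref{omega} reads
\begin{equation}\label{riccati}
z_x+2\kappa z=(1-z^2)v .
\end{equation}
So $r=\int e^{2x}(1-z^2)v\,dx$, which gives the inequality. Since
$(1-z^2)\Sigma=2z$ and $(1-z^2)\Gamma=1+z^2$, the first form of \eqref{omega-t} gives
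$z_t=8z+O(|v|+|v_x|+|v_{xx}|)$. Integrate in time, multiply by $e^{2x}$, and let
$x\to+\infty$.
\end{proof}

\section{Ill-posedness of mKdV}\label{mkdv-sec}

\begin{proposition}\label{spike}
For each $T>0$ there are solutions $v_n$ of \eqref{mkdv} such that $v_n(0)\to0$ in
$H^s$ for all $s<-1/2$, while $\liminf_n\|v_n(T)\|_{H^\sigma}>0$ for all $\sigma$.
\end{proposition}

\subsection{The initial data}

Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$[\frac14,\frac34]$. Define $\ell=\ell_n$ by $\ell\int_0^1e^{2n\chi}=1$, so that
$\ell\le2e^{-2n}$. Put
\[
V(x)=n\chi(x/\ell),\qquad v_n(0)=V' .
\]
Then $\int_0^\ell e^{2V}=1$. On the other hand, for $-1\le s<-1/2$,
\[
\|v_n(0)\|_{H^s}\le\|V\|_{H^{s+1}}\lesssim n\ell^{-1/2-s}\to0 .
\]

We compute $\omega$ at time zero for $\kappa\in\{1,2\}$. It vanishes for $x\le0$. The
function $\rho=e^{2(V-\omega)}$ solves
\[
\rho'=\kappa(e^{2V}-e^{-2V}\rho^2),\qquad\rho(0)=1 .
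\]
Since $V\ge0$, comparison with the constant $1$ gives $\rho\ge1$. Integrating the
equation gives $\rho\le1+\kappa$ on $[0,\ell]$, and then
$\rho(\ell)=1+\kappa+O(\ell)$. For $x\ge\ell$, \eqref{riccati} gives
\[
\tanh\omega(x)=\frac{1-\rho(\ell)}{1+\rho(\ell)}\,e^{-2\kappa(x-\ell)} .
\]
Taking $\kappa=1$, we find that the numbers of Lemma \ref{reflection} satisfy
\begin{equation}\label{r-limit}
r_n(0)\to-1/3 .
\end{equation}
Taking $\kappa=2$, we have $m\le\frac12(e^{2V}+3)$ on $[0,\ell]$ and
$m\lesssim e^{-8x}$ for $x\ge\ell$. With $\Psi(x)=e^{3x}+e^{5x}$, it follows that
\begin{equation}\label{m-initial}
\int\Psi\,m(0)\,dx\lesssim1\quad\text{uniformly in }n .
\end{equation}

\subsection{Compactness at a later time}

Keep $\kappa=2$. By \eqref{omega},
$v_n^2\le2\omega_x^2+2\kappa^2m(m+2)\lesssim j+m$. So \eqref{m-law}, \eqref{kato} and
\eqref{m-initial} give
\[
\int_0^1\!\!\int\Psi v_n^2\,dx\,dt\lesssim1 .
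\]
Thus $\int\Psi v_n^2\lesssim1$ at some time in $[0,\frac12]$. Starting from that time,
apply \eqref{kato} to \eqref{mass-law}. We obtain $t_n\in[\frac12,1]$ with
\begin{equation}\label{compact}
\int\Psi\,\big(v_n^2+(\p_xv_n)^2\big)(t_n)\,dx\lesssim1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{spike}]
Suppose $v_n(t_n)\to0$ in some $H^\sigma$ along a subsequence. By \eqref{compact} and
Rellich's theorem, $v_n(t_n)\to0$ in $L^2_{\rm loc}$. The function $e^{4x}/\Psi$ is
integrable, so \eqref{compact} and the Cauchy--Schwarz inequality show that the tails of
$\int e^{2x}|v_n(t_n)|\,dx$ are uniformly small. Hence this integral tends to zero. But
by Lemma \ref{reflection} it is at least $|r_n(0)|$, contradicting \eqref{r-limit}.

So $\liminf\|v_n(t_n)\|_{H^\sigma}>0$ for every $\sigma$. Finally, replace $v_n$ by
$\lambda_nv_n(\lambda_n^3t,\lambda_nx)$ with $\lambda_n^3=t_n/T$. These factors stay in a
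compact subset of $(0,\infty)$, so Sobolev norms change only by bounded factors.
\end{proof}

\subsection{Proof of Theorem \ref{main-mkdv}}

Fix an integer $k\ge1$. By Proposition \ref{spike} there is $c_k>0$ such that
solutions $v$ exist with $\|v(T)\|_{H^{-k}}\ge c_k$ and $\|v(0)\|_{H^s}$ as small as we
please. Choose $J>(k/c_k)^2$, and then such a $v$ with $J^{1/2}\|v(0)\|_{H^s}<1/k$. Choose
also a solution $w$ with $\|w(0)-f\|_{H^s}<1/k$. Apply Lemma \ref{superpose} to $w$ and $J$
copies of $v$. For large $R$ it yields a solution $u_k$ with
$\|u_k(0)-f\|_{H^s}<2/k$ and $\|u_k(T)\|_{H^{-k}}>k$. \qed

\section{The critical bound for mKdV}\label{critical-sec}

We prove Theorem \ref{critical}. Let $v$ be a nonzero solution,
$M=\|v(0)\|_{H^{-1/2}}$, and $\kappa\ge1$. By \eqref{m-law} the quantity
$E_\kappa=\int(\cosh2\omega-1)\,dx$ is conserved. We compare it with the norm of
$L=L_\kappa=(\p_x+2\kappa)^{-1}v$. By Plancherel's theorem, at each time,
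\begin{equation}\label{planch}
\int_1^\infty\|L_\kappa\|_2^2\,d\kappa\sim\|v\|_{H^{-1/2}}^2,\qquad
\kappa\|L_\kappa\|_2^2+\|L_\kappa\|_{\dot H^{1/2}}^2\lesssim\|v\|_{H^{-1/2}}^2 .
\end{equation}

\begin{lemma}\label{compare}
At each time,
\[
E_\kappa\le4\int L\sinh8L\,dx,\qquad\|L\|_2^2\lesssim E_\kappa+\kappa E_\kappa^2 .
\]
\end{lemma}

\begin{proof}
We have $(\omega-L)_x=\kappa(2L-\sinh2\omega)$. Multiplying by $\omega-L$ and
integrating,
\[
\int(\omega\sinh2\omega+2L^2)=\int L(\sinh2\omega+2\omega)
\le2\int|L|\,|\sinh2\omega| .
\]
Considering separately $|\omega|\ge4|L|$ and $|\omega|<4|L|$, we have
\[
2|L||\sinh2\omega|\le\tfrac12\omega\sinh2\omega+2L\sinh8L .
\]
Since $\cosh2\omega-1\le\omega\sinh2\omega$, the first inequality follows.

For the second, write $\sinh2\omega=g_1+g_2$, with $g_1$ supported where
$|\omega|\le1$ and $g_2$ where $|\omega|>1$. Then
$\|\omega\|_2^2+\|g_1\|_2^2+\|g_2\|_1\lesssim E_\kappa$. Now
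$L=(\p_x+2\kappa)^{-1}(\omega_x+\kappa g_1+\kappa g_2)$, so
$\|L\|_2\lesssim\|\omega\|_2+\|g_1\|_2+\kappa^{1/2}\|g_2\|_1$.
\end{proof}

At time zero we use Trudinger's inequality in the form of \cite{Ozawa2}, whose proof
is short. For $p\ge4$ and $\mu>0$, the Hausdorff--Young and H\"older inequalities give
\[
\|L\|_p\lesssim p^{1/2}\mu^{-1/p}\,\|(\mu+|\xi|)^{1/2}\hat L\|_2 ,
\]
because $(\mu+|\xi|)^{-1/2}$ has norm at most $p^{1/2}\mu^{-1/p}$ in $L^{2p/(p-2)}$. Take
$\mu=M^2/\|L\|_2^2$ and use \eqref{planch}. This gives
$\|L\|_{2k}^{2k}\le(Ck)^kM^{2k-2}\|L\|_2^2$, which is also true for $k=1$. Expand
$L\sinh8L$ in its power series and use $(2k-1)!\ge k^k(k-1)!$. We obtain
\[
E_\kappa\le Ce^{CM^2}\|L_\kappa(0)\|_2^2 .
\]
By \eqref{planch} it follows that $\kappa E_\kappa\le Ce^{CM^2}$, after enlarging $C$.
The second inequality of Lemma \ref{compare} now gives
$\|L_\kappa(t)\|_2^2\le Ce^{CM^2}\|L_\kappa(0)\|_2^2$ for all $t$. Integrating over
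$\kappa\ge1$ and using \eqref{planch} proves the theorem. \qed

\section{The Gardner transform and ill-posedness of KdV}\label{kdv-sec}

The counterpart of Proposition \ref{kick-nls} is as follows.

\begin{proposition}\label{kick-kdv}
For every solution $w$ of \eqref{kdv} and every $c>0$ there are solutions $u_N$ such
that, in $H^s$ for every $s<-1$,
\[
u_N(0)\to w(0)+c\delta_0,\qquad u_N(t)\to w(t)\ \text{ for each }t\ne0 .
\]
\end{proposition}

\subsection{The Gardner transform}

The Gardner equation
\begin{equation}\label{gardner}
P_t+P_{xxx}=\p_xF(P),\qquad F(P)=2P^3+6\kappa P^2,
\end{equation}
has global Schwartz solutions \cite{Kato} and conserves $\|P\|_2$. The map
$\mathcal G(P)=P_x+P^2+2\kappa P$ takes these to solutions of \eqref{kdv} \cite{Miura}.

Fix $\kappa=\|w(0)\|_\infty+2$. The map $p\mapsto(\p_x+2\kappa)^{-1}(w(0)-p^2)$ is a
contraction on the unit ball of $C_b(\R)$. Its fixed point $p_0$ solves
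$p_0'+(2\kappa+p_0)p_0=w(0)$, and so is Schwartz by \eqref{ode}. Let $p$ be the
solution of \eqref{gardner} with datum $p_0$. Then $w=\mathcal G(p)$ at all times.

\subsection{The approximate solution}

We work on $|t|\le T$, with constants independent of $N$. Choose a real Schwartz
function $\phi$ with $\|\phi\|_2^2=c$ and $\hat\phi$ supported in $1\le|\xi|\le2$. Let
$\Phi(t)=e^{-t\p^3}\phi$ and
\[
V(t,x)=N^{1/2}\Phi(N^3t,Nx),\qquad
\mu(t)=\frac{N^{1/2}}{(1+N^3|t|)^{1/2}},\qquad\nu(t)=\frac1{(1+N^2|t|)^2} .
\]
For $-1\le k\le2$ we have
\begin{equation}\label{V-bound}
\|\p_x^kV\|_2\lesssim N^k,\qquad\|\p_x^kV\|_\infty\lesssim N^k\mu,\qquad
\|(1+|x|)^{-2}\p_x^kV\|_2\lesssim N^k\nu .
\end{equation}
The second bound is van der Corput's lemma. For the third, the phase $y\xi+t\xi^3$ in
the integral for $\Phi(t,y)$ is nonstationary when $|y|\le|t|$, so there $\Phi$ and its
derivatives decay faster than any power of $t$. This handles the region $|x|\le N^2|t|$,
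and elsewhere the weight is at most $\nu$. Since $\mu\le N^{-1}|t|^{-1/2}$, integration
over $[-T,T]$ gives
\begin{equation}\label{integrals}
\int\mu\lesssim N^{-1},\qquad\int\mu^2\lesssim N^{-2}\log N,\qquad
\int(1+\mu)\nu\lesssim N^{-2}.
\end{equation}

The quadratic term in \eqref{gardner} requires a correction. Put
$Y=2\kappa(\p_x^{-1}V)^2$. Then $Y_t+Y_{xxx}=6\kappa\p_x(V^2)$, and for $0\le k\le2$,
\[
\|\p_x^kY\|_2\lesssim N^{k-2}\mu,\qquad\|\p_x^kY\|_\infty\lesssim N^{k-2}\mu^2 .
\]
Set $A=p+V+Y$. As $\mu^2\le N$,
\begin{equation}\label{A-bound}
\|A\|_\infty\lesssim1+\mu,\qquad\|A_x\|_\infty\lesssim1+N\mu,\qquad
\|A\|_{H^k}\lesssim N^k\quad(0\le k\le2).
\end{equation}
The error $\cE=A_t+A_{xxx}-\p_xF(A)$ is
\[
\cE=-\p_x\big[2V^3+6pV^2+(6p^2+12\kappa p)V\big]-\p_x\big[F(A)-F(A-Y)\big].
\]
By \eqref{V-bound}, the first term has $L^2$ norm $O(N\mu^2+N\mu\nu+N\nu)$. The second
bracket is $Y$ times a quadratic polynomial in $A$ and $Y$, so the second term has norm
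$O(N^{-1}\mu(1+\mu^2))=O(\mu)$. By \eqref{integrals},
\begin{equation}\label{kdv-res}
\|\cE\|_{L^1([-T,T];L^2)}\lesssim N^{-1}\log N .
\end{equation}

\subsection{Energy estimates}

Let $P$ solve \eqref{gardner} with $P(0)=A(0)$, and put $u_N=\mathcal G(P)$ and
$e=P-A$. We first claim that
\begin{equation}\label{H2}
\|P(t)\|_{H^2}\lesssim N^2 .
\end{equation}
At time zero, \eqref{A-bound} gives $\|u_N\|_2\lesssim N$ and
$\|\p_xu_N\|_2\lesssim N^2$. These bounds persist, because KdV conserves $\int u^2$ and
$\int(u_x^2+2u^3)$, and $|\int u^3|\lesssim\|u\|_2^{5/2}\|u_x\|_2^{1/2}$. Next,
$\|u_N\|_2^2=\|P_x\|_2^2+\|P^2+2\kappa P\|_2^2$ and $\|P\|_2\lesssim1$. So
$\|P_x\|_2\lesssim N$ and $\|P\|_\infty\lesssim N^{1/2}$. The identity
$P_{xx}=\p_xu_N-2(P+\kappa)P_x$ then gives \eqref{H2}.

Expanding $F(A+e)-F(A)$ and integrating by parts,
\[
\frac12\frac d{dt}\int e^2=6\int(A+\kappa)A_xe^2+2\int A_xe^3-\int\cE e .
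\]
By \eqref{integrals} and \eqref{A-bound},
$\int_{-T}^T(1+\|A\|_\infty)\|A_x\|_\infty\,dt\lesssim1$. On any interval containing
$0$ on which $\|e\|_\infty\le1$, Gronwall's inequality and \eqref{kdv-res} thus give
\begin{equation}\label{kdv-e}
\|e(t)\|_2\lesssim N^{-1}\log N .
\end{equation}
On such an interval \eqref{H2} implies
$\|e\|_\infty\lesssim\|e\|_2^{3/4}\|e\|_{H^2}^{1/4}\lesssim N^{-1/4}\log N$. By
continuity, \eqref{kdv-e} holds on all of $[-T,T]$ for large $N$.

\begin{proof}[Proof of Proposition \ref{kick-kdv}]
We have $P-p=V+Y+e$, where $Y+e\to0$ in $L^2$ and $V$ is bounded in $L^2$. Since
$L^1\subset H^{-1}$,
\[
u_N-w=(\p_x+2\kappa+2p)(P-p)+(P-p)^2=V_x+2(\kappa+p)V+V^2+o(1)
\]
in $H^{-1}$. Now $\|V_x\|_{H^s}\lesssim N^{1+s}\to0$ and
$\|(\kappa+p)V\|_{H^{-1}}\lesssim\|V\|_{H^{-1}}\to0$. At $t=0$,
$V^2=N\phi(Nx)^2\to c\delta_0$ by \eqref{dirac}. At $t\ne0$,
$\|V^2\|_2\lesssim\mu(t)\to0$.
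\end{proof}

\subsection{Proof of Theorem \ref{main-kdv}}

Let $\mathcal K$ be the closure in $(H^s)^m$ of the set of tuples in the theorem. By
Proposition \ref{kick-kdv} and translation in space and time, $\mathcal K$ is invariant
under adding $c\delta_y$, $c>0$, to any one coordinate. Taking Riemann sums, it is
invariant under adding a nonnegative function in $C_c(\R)$ to each coordinate.

Let $f_1,\dots,f_m\in C_c^\infty$ and $\lambda=\max_j\|f_j\|_\infty$. Choose
$0\le\chi\in C_c^\infty$ with $\chi=1$ on $[-1,1]$, and put $g=-\lambda\chi(x/R)$. For
large $R$ we have $f_j-g\ge0$ for all $j$. If $w_R$ is the solution with datum $g$, then
\begin{equation}\label{well}
\big(f_j+w_R(t_j)-g\big)_{j=1}^m\in\mathcal K .
\end{equation}
The difference $e=w_R-g$ vanishes at time zero and satisfies
\[
\frac12\frac d{dt}\int e^2=3\int g_xe^2+\int(6gg_x-g_{xxx})e .
\]
Here $\|g_x\|_\infty\lesssim R^{-1}$ and $\|6gg_x-g_{xxx}\|_2\lesssim R^{-1/2}$, so
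$\|e(t_j)\|_2\lesssim R^{-1/2}$. Letting $R\to\infty$ in \eqref{well} gives
$(f_j)\in\mathcal K$. Such tuples are dense. \qed

\section{Failure of uniform continuity}\label{uniform-sec}

We prove Theorem \ref{uniform}. In the ranges of Theorems \ref{main-nls},
\ref{main-mkdv} and \ref{main-kdv}, the map $S(T)$ is discontinuous at every Schwartz
function. So we may assume $s\ge-1/2$ for NLS and mKdV, and $s\ge-1$ for KdV.

We use two facts from \cite{CCT}. First (Lemmas 3.4 and 3.5 there), the equation
$-iq_t+q_{xx}=|q|^2q$ has solutions $q_a\in C([0,\infty);H^5)$, $\frac12\le a\le2$,
such that for $a\ne a'$
\[
\|q_a(0)\|_2\le C,\quad\|q_a(0)-q_{a'}(0)\|_2\le C|a-a'|,\quad
\limsup_{t\to\infty}\|q_a(t)-q_{a'}(t)\|_2>c,
\]
where $C,c>0$ do not depend on $a,a'$. Second (Section 6 there), the $H^5$ solution
$V_{a,N}$ of \eqref{mkdv} that agrees at time zero with
\[
\tilde V_{a,N}=\sqrt{\frac2{3N}}\,\operatorname{Re}
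\Big[e^{iNx+iN^3t}q_a\Big(t,\frac{x+3N^2t}{\sqrt{3N}}\Big)\Big]
\]
satisfies $\|V_{a,N}(t)-\tilde V_{a,N}(t)\|_{H^{1/4}}=O(N^{-1})$ for each fixed $t\ge0$.

Given $a\ne a'$, fix $t_0>0$ with $\|q_a(t_0)-q_{a'}(t_0)\|_2>c$. Define $\phi_a$ and
$\beta_N$ as follows, with $\lambda^2=t_0/T$ in the first line and $\lambda^3=t_0/T$ in
the others:
\begin{align*}
\text{NLS:}\quad&\phi_a=\lambda e^{iNx-iN^2t}\,
 \overline{q_a}(\lambda^2t,\lambda(x-2Nt)),&\beta_N&=\lambda^{1/2}N^s;\\
\text{mKdV:}\quad&\phi_a=\lambda V_{a,N}(\lambda^3t,\lambda x),
 &\beta_N&=3^{-1/4}\lambda^{s+1/2}N^{s-1/4};\\
\text{KdV:}\quad&\phi_a=\lambda^2(\p_xV_{a,N}+V_{a,N}^2)(\lambda^3t,\lambda x),
 &\beta_N&=3^{-1/4}\lambda^{s+3/2}N^{s+3/4}.
\end{align*}
These solve the respective equations, and $\beta_N\to0$. We claim that, as $N\to\infty$,
\begin{equation}\label{limits}
\frac{\|\phi_a(0)\|_{H^s}}{\beta_N}\to\|q_a(0)\|_2,\qquad
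\frac{\|\phi_a(t)-\phi_{a'}(t)\|_{H^s}}{\beta_N}\to
\Big\|(q_a-q_{a'})\Big(\frac{t_0t}T\Big)\Big\|_2
\end{equation}
for $t=0,T$, and likewise with $a'$ in the first limit.

For NLS this follows from Plancherel's theorem, since $q_a\in H^5$. For the other two
equations, $V_{a,N}(t)$ is the sum of a function with frequencies in $||\xi|-N|\le1$ and
a remainder of size $O(N^{-1})$ in $H^{1/4}$. The first part has $L^2$ norm
$(3N)^{-1/4}(\|q_a(t)\|_2+o(1))$, and the same decomposition applies to differences.
Moreover $\|V_{a,N}^2\|_2=\|V_{a,N}\|_4^2=O(N^{-3/4})$, because $H^{1/4}\subset L^4$. The
remainder and, for KdV, the square are $o(\beta_N)$, which proves \eqref{limits}. By
well-posedness of NLS and mKdV in $H^1$, we may replace $q_a$ in the first line, and
$V_{a,N}$ in the others, by nearby Schwartz solutions depending on $N$, without
affecting \eqref{limits}.

Every ball contains a ball with Schwartz center $f$, of radius $r$ say. Put
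$J=\lfloor(r/2C\beta_N)^2\rfloor$ and
\[
f_a=f+\sum_{k=1}^J\phi_a(0,\cdot-kR),
\]
and define $f_{a'}$ similarly. Take $N$ large, and then $R$ large. By \eqref{limits} and
Lemma \ref{superpose}, both functions lie in the ball, and
\[
\|f_a-f_{a'}\|_{H^s}\le r|a-a'|,\qquad
\|S(T)f_a-S(T)f_{a'}\|_{H^s}\ge\frac{cr}{4C}.
\]
Since $|a-a'|$ can be arbitrarily small, the theorem follows. \qed

\end{document}
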